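\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\fd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\mL}{\mathcal L}
\newcommand{\mN}{\mathcal N}
\newcommand{\mS}{\mathcal S}
\newcommand{\sx}[1]{\langle #1\rangle}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Degenerate SDEs with rough transmission of the noise]{Strong existence and uniqueness for degenerate SDEs with rough transmission of the noise: the optimal H\"older exponent}
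\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study systems in which a Brownian motion drives one component and reaches the other only through the drift. This drift is merely $\alpha$-H\"older in the noisy variable, $0<\alpha\le1$, and the weak H\"ormander condition is replaced by a lower bound on its oscillation. We prove that all such systems with a drift that is $\beta$-H\"older in the degenerate variable are strongly well posed if and only if $\beta\ge(1+\alpha)/(2+\alpha)$. The drift of the noisy component may belong to the Krylov--R\"ockner class. For $\alpha=1$ this extends a theorem of Chaudru de Raynal to the exponent $2/3$ and removes its continuous differentiability assumption. We also find the threshold when the transmission of the noise degenerates on a small set.
\end{abstract}
\maketitle

\section{Introduction}
Given $T>0$ and a $d$-dimensional Brownian motion $W$, consider on $\R^d\times\R^m$ the system
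\begin{equation}\label{sde}
\left\{\begin{array}{l}
\dd V_t=F_1(t,V_t,X_t)\,\dd t+\sigma(t,V_t,X_t)\,\dd W_t,\\
\dd X_t=F_2(t,V_t,X_t)\,\dd t,
\end{array}\right.\qquad t\in[0,T],
\end{equation}
with Borel coefficients and an elliptic, Lipschitz matrix $\sigma$. The noise reaches $X$ only through the map $v\mapsto F_2(t,v,x)$. We ask what this map must satisfy, and how regular the drift must be in $x$, for \eqref{sde} to have a pathwise unique strong solution.

Without the degenerate component, a bounded drift suffices (Zvonkin \cite{Zv}, Veretennikov \cite{Ve}), and so does a drift in $L^q_tL^p_v$ with $d/p+2/q<1$ (Krylov and R\"ockner \cite{KR}). For $m=d$, Chaudru de Raynal \cite{CdR} proved strong well-posedness of \eqref{sde} when the drift is $\beta$-H\"older in $x$ with $\beta>2/3$. He assumed that $F_1$ and $D_vF_2$ are H\"older in $v$, and that $D_vF_2$ stays in a closed convex subset of $\mathrm{GL}_d(\R)$. Wang and Zhang \cite{WZ} obtained a version with Dini moduli and some non-Lipschitz $\sigma$. Chaudru de Raynal, Honor\'e and Menozzi \cite{CHM} treated longer chains. Both \cite{CdR} and \cite{CHM} mention, and leave aside, the case where $F_1$ is only $L^p$ in $v$.

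More is known when $F_2=v$. Sobolev drifts are treated in \cite{FFPV,Zh}. For additive noise, Chen and Hao \cite{CH} recently reached $\beta=2/3$ with $F_1$ bounded and measurable in $v$, and exponents down to $1/2$ under mixed regularity of $F_1$ in $(v,x)$.

In all these works $D_vF_2$ is continuous in $v$ and has full rank, and the system is compared with a Gaussian one. We do not linearize $F_2$. This lets us treat functions $F_2$ that are only Lipschitz in $v$, or nowhere differentiable, or that have critical points. Roughness in $v$ turns out to help: the critical exponent is $(1+\alpha)/(2+\alpha)$, where $\alpha$ is the exact regularity of $F_2$ in $v$.

\subsection{Organization of this paper}
The results are stated in Subsection \ref{ss:main} and reduced to a periodic setting in Subsection \ref{ss:strat}. Subsection \ref{ss:pde} states the two estimates from which well-posedness is deduced in Subsection \ref{ss:proof}. Section \ref{s:heur} explains the exponents. Section \ref{s:tools} contains the tools, Section \ref{s:pde} the proof of the PDE estimate, and Section \ref{s:sharp} the counterexamples.

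\subsection{Notations}
We set $Z=(V,X)$, $F=(F_1,F_2)$ and $a=\sigma\sigma^*$. Points of $\R\times\R^d$ are written $z=(t,v)$, with distance $|z-z'|=|t-t'|^{1/2}+|v-v'|$ and balls $Q(z,r)$. Closed Euclidean balls are written $B(v,r)$.

For $f=f(t,v,x)$, the supremum norm and the $C^\gamma$ norm of $f(t,v,\cdot)$ are $\sx f$ and $\sx f_\gamma$. They are functions of $z$. The norm of $L^q([0,T];L^p)$ is $\|\cdot\|_{p,q}$, or $\|\cdot\|$ when $p,q$ are the exponents in the assumptions. Norms of periodic functions are taken over one period. Data are extended by $0$ for $t\notin[0,T]$. The maximal operators over the balls $Q(z,r)$ and $B(v,r)$ are $M$ and $M_v$. Both are bounded for $\|\cdot\|$ (for $M$, see \cite[Corollary 2.6]{DK}).

The constants $c,C>0$, and those implied by $\lesssim$ and $\asymp$, depend only on the assumptions and on fixed exponents. We put $\Gamma_s(w)=s^{-d/2}e^{-c|w|^2/s}$, where $c$ may decrease from line to line.

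As in \cite{KR}, solutions are required to satisfy $\int|F_1(t,Z_t)|^2\dd t<\infty$ a.s.\ on compact subintervals of their lifetime. This is automatic if $F_1$ is locally bounded. A \emph{local solution} is a solution on $[0,\tau]$, for a stopping time $\tau\le T$, with a possibly random initial condition.

\subsection{Main results}\label{ss:main}
\noindent\textbf{Assumptions (H).} Let $\alpha\in(0,1]$, $\beta\in(0,1)$ and $p,q\in(2,\infty)$, with $\vartheta:=d/p+2/q<1$. For every $R\ge1$ there are $\Lambda\ge1$ and $h\in L^q([0,T];L^p(B(0,R)))$ such that the following holds for $t\in[0,T]$ and $|v|,|v'|,|x|,|x'|\le R$.
\begin{description}
\item[(H1) regularity] We have $|F_1(t,v,x)|\le h(t,v)$, $|F_2(t,v,x)|\le\Lambda$, and
\begin{align*}
|F_1(t,v,x)-F_1(t,v,x')|&\le h(t,v)|x-x'|^\beta,\\
|F_2(t,v,x)-F_2(t,v',x')|&\le\Lambda(|v-v'|^\alpha+|x-x'|^\beta),\\
|\sigma(t,v,x)-\sigma(t,v',x')|&\le\Lambda(|v-v'|+|x-x'|).
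\end{align*}
\item[(H2) ellipticity] $\Lambda^{-1}\mathrm{Id}\le a(t,v,x)\le\Lambda\,\mathrm{Id}$.
\item[(H3) oscillation] For all unit vectors $e\in\R^m$ and all $r\in(0,1/\Lambda]$ with $t+r^2\le T$,
\[
\osc_{w\in B(v,r)}\ \frac1{r^2}\int_t^{t+r^2}e\cdot F_2(s,w,x)\,\dd s\ \ge\ \frac{r^\alpha}\Lambda .
\]
\end{description}
Condition (H3) is an analogue of the H\"older roughness of Hairer and Pillai \cite{HP}.

\begin{theorem}\label{th1}
Assume \textbf{(H)} and $\beta\ge(1+\alpha)/(2+\alpha)$. For every initial condition, \eqref{sde} has a strong solution up to its explosion time, and pathwise uniqueness holds. There is no explosion if $\sigma$ is bounded and $|F_2|+|F_1|\mathbf 1_{|v|\ge C}\le C(1+|v|+|x|)$ for some $C$.
\end{theorem}

\begin{remark}
Here are three situations in which (H3) holds.

(a) Let $m=d$, $\alpha=1$, and let $D_vF_2$ belong for a.e.\ $v$ to a closed convex set $\mathcal E\subset\mathrm{GL}_d(\R)$. Locally we may take $\mathcal E$ compact. The convex sets $\{A^*e:A\in\mathcal E\}$ are then at distance at least $c$ from $0$. So there is a unit vector $e'$ with $e\cdot Ae'\ge c$ on $\mathcal E$, and (H3) follows by integrating along $e'$. Theorem \ref{th1} thus contains \cite[Theorem 1.1]{CdR}. It includes $\beta=2/3$, and needs no continuity of $D_vF_2$, of $F_1$ in $v$, or of any coefficient in $t$.

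(b) Let $m=d$, and let $F_2$ be independent of $t$ and bi-Lipschitz in $v$, uniformly in $x$. By invariance of domain the image of $B(v,r)$ contains a ball of radius $cr$. So (H3) holds with $\alpha=1$, without convexity.

(c) Let $F_2=G(v)+f(t,x)$, where $G$ is the Weierstrass function \eqref{weier}. Then (H3) holds with $\alpha<1$, for any $d$ and $m$.
\end{remark}

We next allow (H3) to fail on a closed set $\mS\subset\R\times\R^d$. For $k\ge\alpha$ put
\[
\fd(z)=\min\{1,\operatorname{dist}(z,\mS)\},\qquad\omega(z,r)=r^\alpha(r+\fd(z))^{k-\alpha}.
\]

\noindent\textbf{Assumptions (HD).} Let $\kappa\in(0,2]$. Conditions (H1) and (H2) hold with constant $h$, and (H3) is replaced by the following, where $z=(t,v)$.
\begin{description}
\item[(HD-a)] $|F_2(t,v,x)-F_2(t,v',x)|\le\Lambda\,\omega(z,|v-v'|)$.
\item[(HD-b)] For $e,r$ as in (H3) and every $R$-Lipschitz curve $\theta$ in $B(0,R)\subset\R^m$,
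\[
\osc_{w\in B(v,r)}\ \frac1{r^2}\int_t^{t+r^2}e\cdot F_2(s,w,\theta_s)\,\dd s\ \ge\ \frac{\omega(z,r)}\Lambda .
\]
\item[(HD-c)] For $r,\rho\in(0,1]$, the set $Q(z,r)\cap\{\fd<\rho\}$ has measure at most $\Lambda\rho^\kappa r^d$.
\end{description}

\begin{theorem}\label{th2}
The conclusions of Theorem \ref{th1} hold under \textbf{(HD)} if
\begin{equation}\label{thr}
\beta\ge\frac{1+\alpha}{2+\alpha}\qquad\text{and}\qquad\beta>1-\frac{2+\kappa}{2(2+k)}.
\end{equation}
\end{theorem}

For example, let $F_2=G(v)+f(t,x)$. If $d=m=1$ and $G(v)=v^k$, then $\alpha=\kappa=1$. The condition is $\beta\ge2/3$ for $k=2$, and $\beta>1-3/(2k+4)$ for $k\ge3$. If $d=m\ge2$ and $G(v)=|v|^{k-1}v$, then $\alpha=1$ and $\kappa=2$. The condition is $\beta\ge2/3$ for $1\le k<4$, and $\beta>k/(k+2)$ for $k\ge4$.

\begin{theorem}\label{th3}
Let $d,m\ge1$ and $\alpha\in(0,1]$, with $m\le d$ if $\alpha=1$. Let $T=1$ and $\sigma=\mathrm{Id}$.
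\begin{enumerate}[(i)]
\item If $0<\beta<(1+\alpha)/(2+\alpha)$, there is a continuous drift of linear growth which satisfies \textbf{(H)}, and \textbf{(HD)} with $\mS=\emptyset$, and for which pathwise uniqueness from the origin fails.
\item If $k\ge\alpha$, $\kappa\in(0,2]$ and $0<\beta<1-\frac{2+\kappa}{2(2+k)}$, there are a set $\mS$ and a continuous drift of linear growth which satisfy \textbf{(HD)}, and for which pathwise uniqueness from the origin fails.
\end{enumerate}
\end{theorem}

The range of $\beta$ in Theorem \ref{th1} is therefore exact. For the class \textbf{(HD)}, only the case of equality in the second condition of \eqref{thr} is left open. We do not claim optimality for each individual set $\mS$.

\subsection{Strategy of proof}\label{ss:strat}
As in \cite{CdR}, we use Zvonkin's transform and freeze the coefficients along a characteristic. As in \cite{HWZ}, we combine this with a frequency decomposition. However, we freeze only the variable $x$. The frozen system is not Gaussian, and we never estimate its joint density. We prove instead that it contracts functions of a given frequency in $x$, over a time which depends on the starting point (Lemma \ref{contr}). This gives estimates which are pointwise in $(t,v)$.

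Both positive theorems reduce to the following setting. Put
\[
b=\big((1-\beta)(2+k)-1\big)_+ .
\]

\noindent\textbf{Assumptions (HP).} The coefficients, $h$ and a $1$-Lipschitz function $\fd:\R\times\R^d\to[0,1]$ are periodic in each space coordinate. Conditions (H1), (H2), (HD-a) and (HD-c) hold on the whole space with a single $\Lambda$. So does (HD-b), for all $\|F_2\|_\infty$-Lipschitz curves and with $B(v,\Lambda r)$ in place of $B(v,r)$. Finally,
\begin{equation}\label{expo}
\beta\ge\frac{1+\alpha}{2+\alpha},\qquad\frac{2b}\kappa+\max\Big\{\vartheta,\frac2p\Big\}<1 .
\end{equation}

In Theorem \ref{th1}, take $k=\alpha$, $\kappa=2$ and $\fd\equiv1$, so that $b=0$. Then (H3) implies (HD-b) with a larger $\Lambda$, because replacing $\theta_s$ by $\theta_t$ changes $F_2$ by $O(r^{2\beta})$ and $2\beta>\alpha$. In Theorem \ref{th2} we have $2b<\kappa$, and we take $p=q$ large. So \eqref{expo} holds in both cases.

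Let $\pi$ apply to each coordinate the $4R$-periodic triangle wave equal to the identity on $[-R,R]$. It is $1$-Lipschitz and maps each cube of a tiling isometrically onto the central cube. For $r\le1$, the set $\pi(B(v,(1+\sqrt d)r))$ contains a ball of radius $r$ centred within $\sqrt d\,r$ of $\pi(v)$. Hence composing the coefficients, $h$ and $\fd$ with $\pi$ gives a system which satisfies \textbf{(HP)} and agrees with \eqref{sde} on $[-R,R]^{d+m}$.

\subsection{PDE and occupation results}\label{ss:pde}
Assume \textbf{(HP)}. For $\eta\in(0,1]$, let $F_1^\eta$ and $h^\eta$ be the mollifications in $v$, at scale $\eta$, of $F_1\mathbf 1_{h\le1/\eta}$ and $h\mathbf 1_{h\le1/\eta}$. Then $F_1^\eta$ satisfies (H1) with $h^\eta$, $\|h^\eta\|\le\|h\|$, and $\|\sx{F_1-F_1^\eta}\|\to0$ as $\eta\to0$. Mollifying $F_2$ could destroy (HD-b), so we add viscosity instead. With $F^\eta=(F_1^\eta,F_2)$ and $\mL=\frac12\Tr(aD_v^2)+F_2\cdot D_x$, consider
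\begin{equation}\label{pde}
\partial_tu+\mL u+F_1^\eta\cdot D_vu+\eta\Delta_xu=-F^\eta,\qquad u(T)=0 .
\end{equation}
This equation is uniformly parabolic. Its data are bounded, measurable in time and uniformly H\"older in space. By Schauder theory \cite{KP} it has a unique solution $u=u^\eta$ which is Lipschitz in time and bounded in $C^{2+\gamma}$ for some $\gamma>0$. This solution is periodic, and It\^o's formula applies to it.

Put $\psi(s)=sL(s)\log L(s)$, where $L(s)=\max\{3,\log(1/s)\}$. This function is increasing, $\psi(s)\ge s$, $\psi(4s)\le4\psi(s)$, and $\int_0^1\dd s/\psi(s)=\infty$.

\begin{proposition}\label{pPDE}
Under \textbf{(HP)} there are $T_0\in(0,\Lambda^{-2}]$ and $\eta_0>0$ such that, for $T\le T_0$ and $\eta\le\eta_0$, the following holds with constants independent of $\eta$.
\begin{enumerate}[(i)]
\item $|Du|\le1/2$, $\|\sx{D_v^2u}\|\le C$, and $\|\sx{\eta\Delta_xu}\|\to0$ as $\eta\to0$.
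\item There are functions $H(z)$ and $\Theta(z,x)$, with $\|H\|\le C$ and $\sup_z\|\Theta(z,\cdot)\|_{L^\ell}\le C_\ell$ for all $\ell<\infty$, such that for a.e.\ $z$ and all $x,x'$,
\[
|D_vu(z,x)-D_vu(z,x')|^2\le\fd(z)^{-2b}H(z)^2\,\Theta(z,x)^2\,\psi(|x-x'|^2).
\]
\end{enumerate}
\end{proposition}

\begin{proposition}\label{pOcc}
Assume \textbf{(HP)} and $T\le\Lambda^{-2}$. Let $Z$ be a local solution on $[0,\tau]$ of \eqref{sde} with $F_1$ replaced by $0$. Then, with constants independent of $Z$ and $\tau$:
\begin{enumerate}[(i)]
\item $\E\int_0^\tau|f(t,V_t)|\,\dd t\lesssim\|f\|_{p',q'}$ if $p',q'\in[1,\infty)$ and $d/p'+2/q'<2$;
\item $\E\int_0^\tau\fd(t,V_t)^{-\gamma}\,\dd t\lesssim1$ if $0\le\gamma<\kappa$;
\item $\E\int_0^\tau|f(t,Z_t)|\,\dd t\lesssim\|f\|_{L^\ell(\dd t\,\dd v\,\dd x)}$ for some $\ell<\infty$.
\end{enumerate}
Here $f$ is any Borel function with the same period as the coefficients.
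\end{proposition}

\subsection{Proof of Theorems \ref{th1} and \ref{th2}}\label{ss:proof}
\emph{Uniqueness under \textbf{(HP)}.} Let $Z,Z'$ be local solutions on $[0,\tau]$ with the same noise and initial condition. The assumptions are invariant under time shifts, so by iteration we may suppose $T\le T_0$. By stopping, we may suppose that $\int_0^\tau|F_1|^2\dd t$ is bounded along both solutions. By Girsanov's theorem, each of them satisfies Proposition \ref{pOcc} under a measure equivalent to $\P$ and independent of $\eta$.

Put $Y_t=Z_t+u(t,Z_t)-Z'_t-u(t,Z'_t)$, so that $|Z-Z'|\le2|Y|$. Let $\mathsf B=(\mathrm{Id},0)^*$. By It\^o's formula $\dd Y=\mathcal R\,\dd t+\mathcal D\,\dd W$, where $\mathcal R$ and $\mathcal D$ are the differences between the values at $Z$ and $Z'$ of
\[
(\mathsf B+D_vu)(F_1-F_1^\eta)-\eta\Delta_xu\qquad\text{and}\qquad(\mathsf B+D_vu)\sigma .
\]
Propositions \ref{pPDE}(i) and \ref{pOcc}(i) show that $\int_0^\tau|\mathcal R|\,\dd t\to0$ in probability as $\eta\to0$.

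To bound $\mathcal D$, go from $(V,X)$ to $(V,X')$ with Proposition \ref{pPDE}(ii). Then go to $(V',X')$ with the inequality $|f(v)-f(v')|\lesssim|v-v'|(M_v|Df|(v)+M_v|Df|(v'))$. We obtain $|\mathcal D_t|^2\le A_t\psi(|Y_t|^2)$ for a.e.\ $t$, where
\[
A_t=C\Big(1+(M_v\sx{D_v^2u})^2(t,V_t)+(M_v\sx{D_v^2u})^2(t,V_t')+(\fd^{-b}H\Theta)^2(t,Z_t)\Big).
\]
By \eqref{expo} there are $s_1,s_2,s_3\in(1,\infty)$ with $\sum1/s_i=1$, $2bs_1<\kappa$ and $s_2\max\{\vartheta,2/p\}<1$. Apply H\"older's inequality with these exponents to the last term. Parts (ii), (i) and (iii) of Proposition \ref{pOcc} bound the integrals of $\fd^{-2bs_1}$, $H^{2s_2}$ and $\Theta^{2s_3}$ respectively. Part (i) also handles the other terms. Hence $\int_0^\tau A_t\,\dd t$ is bounded in probability, uniformly in $\eta$.

We finish with an Osgood argument, as in \cite{FZ,WZ}. For $\rho>0$ the function $\Psi_\rho(s)=\int_0^s\dd s'/\psi(s'+\rho)$ is concave, so
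\[
\Psi_\rho(|Y_t|^2)\le\int_0^t(A_s+C_\rho|\mathcal R_s|)\,\dd s+\text{local martingale}.
\]
Stop when $\int A$ reaches $K$, or $C_\rho\int|\mathcal R|$ reaches $1$, or $|Y|$ reaches $\lambda$. This gives
\[
\P\Big(\sup_{t\le\tau}|Z_t-Z'_t|\ge2\lambda\Big)\le\frac{K+1}{\Psi_\rho(\lambda^2)}+\P\Big(\int_0^\tau A\,\dd t\ge K\Big)+\P\Big(C_\rho\int_0^\tau|\mathcal R|\,\dd t\ge1\Big).
\]
Letting $\eta\to0$, then $\rho\to0$, then $K\to\infty$, we get $Z=Z'$.

\emph{Existence under \textbf{(HP)}.} With $F_1=0$ the coefficients are bounded and continuous in space, so a weak solution exists \cite[Theorem 6.1.7]{SV}. For this solution, Proposition \ref{pOcc}(i) shows that $\E[\int_s^{s'}h^2(t,V_t)\dd t\,|\,\mathcal F_s]$ is uniformly small when $s'-s$ is small. By Khasminskii's lemma, $\int_0^Th^2(t,V_t)\dd t$ has all exponential moments. Girsanov's theorem then restores $F_1$, and the Yamada--Watanabe theorem gives a strong solution.

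\emph{The general case.} By uniqueness of local solutions, the solutions of the periodic systems of Subsection \ref{ss:strat} are consistent up to the exit times from the cubes. Any solution of \eqref{sde} agrees with them up to these times. Let $R\to\infty$. Under the growth condition, integrate the first equation from the last time when $|V|\le C$, or from $0$ if there is none. This gives
\[
|Z_t|\lesssim1+|Z_0|+\sup_{s\le t}\Big|\int_0^s\sigma\,\dd W\Big|+\int_0^t|Z_s|\,\dd s,
\]
and Gronwall's lemma excludes explosion.\qed

\section{The Brownian heuristic}\label{s:heur}
This section is informal and is not used in the proofs. Take $V=W$ and $F_2=G(v)$. During a time $r^2$, the component $V$ moves by $r$ and the random part of $X$ moves by $r^2\omega(z,r)$. An oscillation of wavelength $\eps$ in $x$ is therefore averaged out when $r^2\omega(z,r)\approx\eps$.

If $\mS=\emptyset$, this takes a time $\eps^{2/(2+\alpha)}$. This is the enhanced dissipation time of rough shear flows \cite{Wei,CCW}. Local rates near critical points of a shear flow were obtained in \cite{GLM} by steering the Brownian path, an idea which we also use in Lemma \ref{contr}.

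At wavelength $\eps$ the drift has size $\eps^\beta$. We thus expect $u\approx\eps^\beta r^2$ and $D_xD_vu\approx\eps^{\beta-1}r$. Away from $\mS$, the latter is bounded exactly when $\beta\ge(1+\alpha)/(2+\alpha)$. Near $\mS$ it is at most $\fd^{-b}$, which is square integrable along $V$ when $2b<\kappa$. At the critical exponent, $n$ dyadic scales contribute equally. By orthogonality their sum has size $\sqrt n$, which Osgood's criterion tolerates.

\section{Mathematical tools}\label{s:tools}
In Sections \ref{s:tools} and \ref{s:pde} we assume \textbf{(HP)} and $T\le\Lambda^{-2}$. Constants do not depend on $T$ or $\eta$.

\subsection{The local scale}
Since $\fd$ is $1$-Lipschitz,
\begin{equation}\label{doub}
\omega(z',\lambda r)\le\lambda^\alpha(1+L+\lambda)^{k-\alpha}\omega(z,r)\qquad\text{if }|z-z'|\le Lr .
\end{equation}
By (HD-a) we can therefore fix $c_0\in(0,1]$ such that, for all $z=(t,v)$ and $r>0$,
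\begin{equation}\label{c0}
|F_2(s,w,x)-F_2(s,w',x)|\le\omega(z,r)/c_0\quad\text{if }s\in[t,t+r^2],\ w,w'\in B(v,(\Lambda+1)r).
\end{equation}
For $\eps\in(0,1]$ define $\varrho=\varrho_\eps(z)$ by $\varrho^2\omega(z,\varrho)=c_0\eps$, and put $\bar\varrho=(c_0\eps)^{1/(2+k)}$.

\begin{lemma}\label{scale}
The function $\varrho$ is $1$-Lipschitz, and
\[
\varrho\le\bar\varrho,\qquad\varrho(z')\le(1+|z-z'|/\bar\varrho)^k\varrho(z),\qquad\eps^{\beta-1}\varrho\lesssim\fd^{-b}.
\]
\end{lemma}
\begin{proof}
We have $\varrho^{2+\alpha}(\varrho+\fd)^{k-\alpha}=c_0\eps$. As functions of $\fd$, $\varrho$ is nonincreasing and $\varrho+\fd$ is nondecreasing. So both are $1$-Lipschitz, and $\varrho\le\bar\varrho\le\varrho+\fd$. The ratio $\varrho(z')/\varrho(z)$ is the power $\frac{k-\alpha}{2+\alpha}\le k$ of $(\varrho+\fd)(z)/(\varrho+\fd)(z')$, which is at most $1+|z-z'|/\bar\varrho$. Finally, since $(1-\beta)(2+\alpha)\le1$,
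\[
\eps^{\beta-1}\varrho\asymp\varrho^{1-(1-\beta)(2+\alpha)}(\varrho+\fd)^{-(1-\beta)(k-\alpha)}\le(\varrho+\fd)^{1-(1-\beta)(2+k)}\lesssim\fd^{-b}.\qedhere
\]
\end{proof}

We also record that, for $g\ge0$, $i\in\{0,1\}$ and $r\le1$,
\begin{equation}\label{pot}
\int_0^{r^2}s^{-i/2}\big(\Gamma_s*g(t+s,\cdot)\big)(v)\,\dd s\lesssim\min\big\{r^{2-i}Mg(z),\ r^{2-i-\vartheta}\|g\|\big\}.
\end{equation}
The first bound follows by summing over dyadic parabolic shells, and the second from H\"older's inequality.

\subsection{The frozen system}
Let $\theta$ be a $\|F_2\|_\infty$-Lipschitz curve. Let $\hat\sigma(s,w)$ be either $\sigma(s,w,\theta_s)$, or $\sigma(s,w_0,\theta_s)$ for a fixed $w_0$. The frozen system is
\begin{equation}\label{froz}
\dd\hat V_s=\hat\sigma(s,\hat V_s)\,\dd W_s,\qquad\dd\hat X_s=F_2(s,\hat V_s,\theta_s)\,\dd s,\qquad(\hat V_t,\hat X_t)=(v,x).
\end{equation}
By \cite[Theorem 1.2]{MPZ}, $\hat V$ has a transition density $\hat p$ with
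\begin{equation}\label{gauss}
\hat p(t,v;s,w)+(s-t)^{1/2}|D_v\hat p(t,v;s,w)|\lesssim\Gamma_{s-t}(w-v).
\end{equation}
We use Bernstein's inequality in the following form. If $f$ is bounded and its Fourier transform is supported in $B(\xi,\delta_0|\xi|)$, then
\begin{equation}\label{bern}
|f(x+y)-e^{i\xi\cdot y}f(x)|\le\delta_0|\xi||y|\,\|f\|_\infty .
\end{equation}

\begin{lemma}\label{contr}
There are $\delta_0,c_1\in(0,1/2]$ with the following property. Let $|\xi|=1/\eps\ge1$, $r=\varrho_\eps(t,v)$ and $t'=t+r^2\le T$. There is a nonnegative measure $\mu\le\mathrm{Law}(\hat V_{t'})$, of mass at most $1-c_1$, such that
\[
|\E f(\hat V_{t'},\hat X_{t'})|\le\int\sx f\,\dd\mu
\]
for every bounded Borel $f$ such that each $f(w,\cdot)$ is continuous with spectrum in $B(\xi,\delta_0|\xi|)$.
\end{lemma}
\begin{proof}
By (HD-b) and \eqref{c0} there are $y_1,y_2\in B(v,\Lambda r)$ such that the points $x_i=x+\int_t^{t'}F_2(s,y_i,\theta_s)\dd s$ satisfy
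\[
|x_1-x_2|\le\eps,\qquad c_0/\Lambda\le\xi\cdot(x_1-x_2)\le1 .
\]
Thus $|1+e^{i\xi\cdot(x_1-x_2)}|\le2-3c_2$ for some $c_2>0$. If $\delta_0\le c_2$, then \eqref{bern} gives
\begin{equation}\label{cancel}
|f(w,x_1)+f(w,x_2)|\le(2-2c_2)\sx f(w).
\end{equation}

Let $\delta$ be small and $t''=t'-\delta r^2$. Let $\gamma_i$ be the piecewise affine path on $[t,t'']$ which goes from $v$ to $y_i$ in time $\delta r^2$, stays there, and returns to $v$ in time $\delta r^2$. The event $A_i^0=\{\sup_{[t,t'']}|\hat V-\gamma_i|\le\delta r\}$ has probability at least some $c(\delta)>0$. To see this, rescale to $r=1$ and add to $\hat V$ the drift $\dot\gamma_i-K(\hat V-\gamma_i)$ until it leaves the tube. The drift of $|\hat V-\gamma_i|^4$ is then at most $C/K$, so the exit probability is at most $C/(K\delta^4)$. This is less than $1/2$ for large $K$. The added drift is bounded in terms of $\delta$, so Girsanov's theorem and the Cauchy--Schwarz inequality give the assertion.

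Let $A_i=A_i^0\cap\{\sup_{[t'',t']}|\hat V-v|\le r\}$. By \eqref{doub} and \eqref{c0},
\begin{equation}\label{close}
|\hat X_{t'}-x_i|\lesssim\delta^\alpha\eps\qquad\text{on }A_i .
\end{equation}
In particular $A_1$ and $A_2$ are disjoint for small $\delta$. Put $\nu_i=\P(\hat V_{t'}\in\cdot\,;A_i)$. We have $\P(A_i\,|\,A_i^0)\ge1-C\delta$. By the Markov property at $t''$ and the gradient bound in \eqref{gauss}, $\nu_i/\P(A_i^0)$ is within $C\sqrt\delta$ of $\hat p(t'',v;t',\cdot)$ in total variation. So for small $\delta$, the measure $\nu=\nu_1\wedge\nu_2$ has mass at least $c(\delta)/2$.

Let $\chi_i=\mathbf 1_{A_i}\frac{\dd\nu}{\dd\nu_i}(\hat V_{t'})$, so that $0\le\chi_1+\chi_2\le1$. By \eqref{bern}, \eqref{cancel} and \eqref{close},
\begin{align*}
|\E(\chi_1+\chi_2)f(\hat V_{t'},\hat X_{t'})|&\le(2-2c_2+C\delta^\alpha)\textstyle\int\sx f\,\dd\nu,\\
|\E(1-\chi_1-\chi_2)f(\hat V_{t'},\hat X_{t'})|&\le\E\sx f(\hat V_{t'})-2\textstyle\int\sx f\,\dd\nu .
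\end{align*}
Fix $\delta$ with $C\delta^\alpha\le c_2$ and take $\mu=\mathrm{Law}(\hat V_{t'})-c_2\nu$.
\end{proof}

\subsection{Definitions and rules of calculus}
Decrease $\delta_0$ so that $e^{-1}+\sqrt{2m}\,\delta_0\le1/2$. Let $\chi$ be smooth and radial, equal to $1$ on $B(0,1)$ and to $0$ outside $B(0,2)$. Let $S_n$, $n\ge0$, be the Fourier multiplier $\chi(2^{-n}\xi)$ in the variable $x$, and $S_{-1}=0$.

Using dilates of one finite partition of unity, split each $S_n-S_{n-1}$, $n\ge1$, into a fixed number of multipliers supported in balls $B(\xi_j,\delta_0|\xi_j|)$ with $2^{n-1}\le|\xi_j|\le2^{n+1}$. Call their kernels $K_j$, $j\ge1$, and put $\eps_j=1/|\xi_j|$. Let $K_0$ be the kernel of $S_0$, and $\eps_0=1$. We write $u_j=K_j*u$. Then $u=\sum_ju_j$ and
\begin{equation}\label{ker}
\int|K_j(y)|(1+|y|/\eps_j)\,\dd y\lesssim1,\qquad\int K_j=0\quad(j\ge1).
\end{equation}

\begin{lemma}\label{CZ}
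Let $\gamma\in(0,1)$. Let $u$ be periodic, with the regularity of the solution of \eqref{pde} and $u(T)=0$. Put $f=\partial_tu+\frac12\Tr(aD_v^2u)$. Then
\[
\|\sx{D_v^2u}\|\lesssim\|\sx f_\gamma+\sx u_\gamma+\sx{D_vu}_\gamma\| .
\]
\end{lemma}
\begin{proof}
Multiply $u$ by a cutoff in $v$. The new terms in $f$ are controlled by $\sx u_\gamma+\sx{D_vu}_\gamma$, so we may work on $\R^d$ with $u$ compactly supported in $v$. Fix $\ell>m/\gamma$.

For each $x$, the matrix $a(\cdot,\cdot,x)$ is elliptic, measurable in $t$ and Lipschitz in $v$. The estimate of Dong and Kim \cite[Theorem 6.3]{DK}, in its form for the Cauchy problem on a time interval of length at most $1$, gives
\[
\int|D_v^2u(z,x)|^\ell\,\mathsf w(z)\,\dd z\le C\int|f(z,x)|^\ell\,\mathsf w(z)\,\dd z
\]
for every parabolic Muckenhoupt weight $\mathsf w\in A_\ell(\R^{1+d})$. The constant is uniform in $x$ and depends on $\mathsf w$ only through a bound on $[\mathsf w]_{A_\ell}$.

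Integrate in $x$. Rubio de Francia's extrapolation theorem \cite[Theorem 2.5]{DK} says that an inequality between two functions which holds in $L^\ell(\mathsf w)$ for all $\mathsf w\in A_\ell$ also holds in $L^p(\mathsf w)$ for all $\mathsf w\in A_p$. Apply it once in $z$, and then once in $t$ with weights depending only on time. We get
\begin{equation}\label{mixed}
\big\|\,\|D_v^2u\|_{L^\ell_x}\big\|\lesssim\big\|\,\|f\|_{L^\ell_x}\big\| .
\end{equation}
Since $a$ is Lipschitz in $x$, \eqref{ker} gives
\[
\|\partial_tu_j+\tfrac12\Tr(aD_v^2u_j)\|_{L^\ell_x}\lesssim\eps_j^\gamma\sx f_\gamma+\eps_j\|D_v^2u\|_{L^\ell_x}.
\]
Apply \eqref{mixed} to $u_j$ and to $u$, and use Bernstein's $L^\ell$--$L^\infty$ inequality. This yields $\|\sx{D_v^2u_j}\|\lesssim\eps_j^{\gamma-m/\ell}\|\sx f_\gamma\|$, which is summable in $j$.
\end{proof}

The next lemma is a weak form of the law of the iterated logarithm for Zygmund functions (compare \cite{Ma}).

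\begin{lemma}\label{zyg}
Let $f$ be continuous and periodic on $\R^m$, with $\|(S_n-S_{n-1})f\|_\infty\le2^{-n}$ for all $n\ge0$. Put
\[
\Theta=1+\sup_{i\ge1}\,(i2^i)^{-1/2}\max_{n<2^i}|DS_nf| .
\]
Then $|f(x+y)-f(x)|^2\lesssim\Theta(x)^2\psi(|y|^2)$, and $\|\Theta\|_{L^\ell}\le C_\ell$ for every $\ell<\infty$.
\end{lemma}
\begin{proof}
We have $\|f-S_nf\|_\infty\lesssim2^{-n}$ and $\|D^2S_nf\|_\infty\lesssim2^n$. For $2^{-n-1}<|y|\le2^{-n}$ this gives $|f(x+y)-f(x)|\lesssim|y|(1+|DS_nf(x)|)$. The first assertion follows, the case $|y|>1$ being trivial.

For $n<2^i$ we have $S_n=S_nS_{2^i}$, so $\max_{n<2^i}|DS_nf|$ is dominated by the maximal function of $DS_{2^i}f$. The latter function is a sum of $2^i+1$ uniformly bounded dyadic blocks. By the Littlewood--Paley inequality its $L^\ell$ norm is $O(2^{i/2})$. Hence $\|\Theta\|_{L^\ell}^\ell\lesssim1+\sum_ii^{-\ell/2}<\infty$ for $\ell>2$.
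\end{proof}

\subsection{Proof of Proposition \ref{pOcc}}
\emph{Parts (i) and (ii).} Let $\mu_t=\P(V_t\in\cdot\,;t<\tau)$. Fix $(t,w)$ and put $\Sigma_s=\int_s^ta(s',w,X_s)\dd s'$ for $s<t\wedge\tau$. Since $X$ is Lipschitz in time, so is $\Sigma$, and $|\dot\Sigma_s+a(s,w,X_s)|\lesssim t-s$.

Let $\mathsf g(\Sigma,\cdot)$ be the centred Gaussian density of covariance $\Sigma$. The drift of the nonnegative process $\mathsf g(\Sigma_s,w-V_s)$ is $\frac12\Tr[(\dot\Sigma_s+a(s,Z_s))D^2\mathsf g]$. It is bounded by $C(t-s)^{-1/2}\Gamma_{t-s}(w-V_s)$. Stop at $\tau$, take expectations, integrate against a nonnegative test function of $w$, and let $s\uparrow t$. We obtain
\[
\mu_t\le C\,\Gamma_t*\mu_0+C\int_0^t(t-s)^{-1/2}\,\Gamma_{t-s}*\mu_s\,\dd s .
\]
With the constant in $\Gamma$ now fixed, iteration and the semigroup property give $\mu_t\lesssim\Gamma_t*\mu_0$.

Part (i) follows by H\"older's inequality. By (HD-c) and a decomposition into parabolic shells,
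\[
\E\int_0^\tau\mathbf 1_{\fd(t,V_t)<\rho}\,\dd t\lesssim\sum_{i\ge0}\min\{\rho^\kappa,4^{-i}\}\lesssim\rho^\kappa\log(2/\rho),
\]
which proves (ii).

\emph{Part (iii).} We use a short-time approximation, in the manner of \cite{DR}. Let $N=32^n$, and let $P_n$ be the multiplier $\chi(N^{-3/5}\zeta)\chi(N^{-1}\xi)$ in $(v,x)$. It suffices to show that, for $|f|\le1$ and large $n$,
\begin{equation}\label{besov}
\Big|\E\int_0^\tau(P_{n+1}-P_n)f(t,Z_t)\,\dd t\Big|\lesssim N^{-c}.
\end{equation}
Indeed, the corresponding block of the occupation measure on the torus is then $O(N^{-c})$ in $L^1$, and it is $O(N^{d+m})$ in $L^\infty$. The blocks are therefore summable in $L^{\ell/(\ell-1)}$ for large $\ell$.

Write $(P_{n+1}-P_n)f=f_1+f_2$, where $f_1$ has frequencies $|\zeta|\ge N^{3/5}$ and $f_2$ has frequencies $|\xi|\ge N$. At each time both are bounded trigonometric polynomials with $O(N^{d+m})$ terms. Their Lipschitz constants are $O(N^{3/5})$ in $v$ and $O(N)$ in $x$.

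Given $\delta>0$ and $t\ge\delta$, put $s=t-\delta$. On $\{s<\tau\}$ start \eqref{froz} from $Z_s$ at time $s$, with $\theta\equiv X_s$ and $\hat\sigma=\sigma(\cdot,Z_s)$. By (H1),
\begin{equation}\label{approx}
\E\mathbf 1_{t<\tau}|V_t-\hat V_t|\lesssim\delta,\qquad\E\mathbf 1_{t<\tau}|X_t-\hat X_t|\lesssim\delta^{1+\min\{\alpha,\beta\}} .
\end{equation}
In the time integral, dropping $t<\delta$ and replacing $\mathbf 1_{t<\tau}$ by $\mathbf 1_{s<\tau}$ costs $O(\delta)$.

For $f_1$ take $\delta=N^{-11/10}$. Replacing $Z_t$ by $(\hat V_t,X_s)$ costs $O(N^{-1/10})$. Given $\mathcal F_s$, the variable $\hat V_t$ is Gaussian, and each Fourier mode contributes $O(\exp(-cN^{1/10}))$.

For $f_2$ take a small $\iota>0$ and
\[
J=\lceil N^\iota\rceil,\qquad r=\big((2J)^k/N\big)^{1/(2+\alpha)},\qquad\delta=Jr^2 .
\]
We have $2/(2+\alpha)>3/5$ and $2\min\{\alpha,\beta\}>\alpha$. So by \eqref{approx}, replacing $Z_t$ by $(\hat V_t,\hat X_t)$ costs $O(N^{-c})$ if $\iota$ is small. By (ii), discarding the event $\fd(s,V_s)<1/J$ costs $O(J^{-\kappa/2})$.

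On its complement, fix a mode $(\zeta,\xi)$ with $|\xi|\ge N$. Let $\Phi(s',w)=\E\exp(i\zeta\cdot\hat V_t+i\xi\cdot\hat X_t)$ for the same frozen system started from $(w,0)$ at time $s'$. On $Q((s,V_s),1/(2J))$ we have $\fd\ge1/(2J)$, hence $\varrho_{1/|\xi|}\le r$. Take $(s',w)$ in this ball with $s'+r^2\le t$. The Markov property, \eqref{gauss} and Lemma \ref{contr}, applied to the function $\Phi\,e^{i\xi\cdot x}$, give
\[
|\Phi(s',w)|\le(1-c_1)\sup\big\{|\Phi(s'',w')|:s'\le s''\le s'+r^2,\ |w'-w|\le Jr\big\}+Ce^{-cJ^2}.
\]
For small $\iota$ and large $N$ we have $2J^2r<1/(2J)$, so this can be iterated $J$ times from $(s,V_s)$. Each mode thus contributes $O(e^{-cJ})$. This proves \eqref{besov}.\qed

\section{Proof of Proposition \ref{pPDE}}\label{s:pde}
\subsection{From intermediate estimates to Proposition \ref{pPDE}}
Let $u$ be one coordinate of the solution of \eqref{pde}, and $\phi$ the corresponding coordinate of $F^\eta$. Since $\kappa\le2$, \eqref{expo} gives $b+\vartheta<1$. We can therefore fix $\gamma\in(0,\beta)$ with
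\begin{equation}\label{gam}
1-\beta+\gamma<\frac{2-\vartheta}{2+k}.
\end{equation}
Put
\[
\mN=\sup_z\big(\sx u_\gamma+\sx{D_xu}_\gamma+\sx{D_vu}_\beta\big),\qquad g=(1+\mN)(1+h^\eta)+\sx{D_v^2u}.
\]
For each $\eta$, $\mN$ is finite and $g$ is bounded. Define
\[
r_0=\sqrt T,\qquad r_j(z)=\min\big\{\varrho_{\eps_j}(z),\ \eps_j/\sqrt\eta,\ \sqrt T\big\}\quad(j\ge1).
\]

\begin{lemma}\label{l0}
For all $j\ge0$, $\ \sx{u_j}\lesssim\eps_j^\beta\min\big\{r_j^2Mg,\ (\sup r_j)^{2-\vartheta}\|g\|\big\}$.
\end{lemma}

\begin{lemma}\label{l1}
For all $j\ge0$, $\ \sx{D_vu_j}\lesssim\eps_j^\beta\min\big\{r_jMMg,\ T^{(1-\vartheta)/2}\|g\|\big\}$.
\end{lemma}

Let us deduce the proposition. By Lemma \ref{l0} and Bernstein's inequality,
\[
\|\sx{\eta\Delta_xu}_\gamma\|\lesssim\|g\|\sum_j\eps_j^{\beta-\gamma}\min\{1,\eta\eps_j^{-2}\},
\]
and the sum tends to $0$ with $\eta$. Lemma \ref{CZ} and \eqref{pde} give $\|g\|\lesssim1+\mN+\|\sx{\eta\Delta_xu}_\gamma\|$. Hence $\|g\|\lesssim1+\mN$ for small $\eta$.

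The second bounds in the two lemmas, with the dyadic description of H\"older norms, give
\[
\mN\lesssim\|g\|\Big(T^{(1-\vartheta)/2}+\sum_j\eps_j^{\beta-1-\gamma}\min\big\{\eps_j^{1/(2+k)},\sqrt T\big\}^{2-\vartheta}\Big).
\]
By \eqref{gam} the bracket tends to $0$ with $T$. For small $T$, therefore, $\|g\|\lesssim1$ and $\mN$ is as small as we wish. This proves (i).

By Lemmas \ref{l1} and \ref{scale}, $\sx{(S_n-S_{n-1})D_vu}\le2^{-n}\fd^{-b}H$ with $H=C\,MMg$. Moreover $\fd>0$ a.e.\ by (HD-c). At such points $z$, apply Lemma \ref{zyg} to $\fd(z)^bH(z)^{-1}D_vu(z,\cdot)$. Adding the functions $H$, and the functions $\Theta$, over the coordinates gives (ii).\qed

\subsection{Intermediate estimates: proofs}
Fix $j$ and write $\eps=\eps_j$, $r=r_j$, $U=\sx{u_j}$. The function $r$ is $1$-Lipschitz. It inherits the first two inequalities of Lemma \ref{scale} (with $\bar\varrho=1$ if $j=0$).

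Given $z=(t,v)$ and $x$, put $t'=\min\{t+r(z)^2,T\}$. Let $\theta$ be any solution of $\dot\theta_s=F_2(s,v,\theta_s)$, $\theta_t=x$. By (HD-a) and \eqref{doub}, or by boundedness of $F_2$ if $j=0$,
\begin{equation}\label{transp}
|F_2(s,w,\theta_s)-\dot\theta_s|\lesssim\frac\eps{r(z)^2}\Big(1+\frac{|w-v|}{r(z)}\Big)^k,\qquad s\in[t,t'].
\end{equation}
Let $\hat\mL$ be the generator of \eqref{froz} with $\hat\sigma(s,w)=\sigma(s,w,\theta_s)$. It commutes with convolution in the degenerate variable. For $s\in[t,t']$ put
\[
\tilde u(s)=e^{\eta(s-t)\Delta_x}u_j(s)=K^s*u(s).
\]
Then $\sx{\tilde u}\le U$. Since $\eta(s-t)\le\eps^2$, the kernel $K^s$ satisfies \eqref{ker}. By \eqref{pde},
\[
(\partial_s+\hat\mL)\tilde u=-K^s*\big(\phi+F_1^\eta\cdot D_vu+(\mL-\hat\mL)u\big).
\]
We have $\sx{\phi+F_1^\eta\cdot D_vu}_\beta\lesssim g$ and $|(\mL-\hat\mL)u|(s,w,y)\lesssim|y-\theta_s|^\beta g(s,w)$. Therefore
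\begin{equation}\label{source}
|(\partial_s+\hat\mL)\tilde u|(s,w,y)\lesssim\eps^\beta\big(1+|y-\theta_s|/\eps\big)\,g(s,w).
\end{equation}

\subsubsection{Proof of Lemma \ref{l0}}
\emph{One step.} Choose $x$ with $|u_j(z,x)|=U(z)$, and apply It\^o's formula to $\tilde u(s,\hat V_s,\hat X_s)$. Write $\hat X_s-\theta_s$ as a time integral and use \eqref{transp}, the Markov property and \eqref{gauss}. This gives
\[
\E\big[|\hat X_s-\theta_s|\,g(s,\hat V_s)\big]\lesssim\eps\,\big(\Gamma_{s-t}*g(s,\cdot)\big)(v).
\]
Let $I(z)$ be the integral in \eqref{pot} with $i=0$ and $r=r(z)$. By \eqref{source},
\[
U(z)\le C_1\eps^\beta I(z)+|\E\tilde u(t',\hat V_{t'},\hat X_{t'})| .
\]
We claim that there is a measure $\mu_z\lesssim\Gamma_{r(z)^2}(w-v)\,\dd w$, of mass at most $1-c_1$, such that
\begin{equation}\label{step}
U(z)\le C_1\eps^\beta I(z)+\int U(t',\cdot)\,\dd\mu_z .
\end{equation}
There are three cases.
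\begin{itemize}
\item If $t'=T$, which is always so for $j=0$, take $\mu_z=0$.
\item If $t'<T$ and $r(z)=\eps/\sqrt\eta$, then $\tilde u(t')=e^{\eps^2\Delta_x}u_j(t')$. Averaging \eqref{bern} against the heat kernel gives $\sx{\tilde u}\le(e^{-1}+\sqrt{2m}\,\delta_0)U\le U/2$ at time $t'$. Take $\mu_z=\frac12\mathrm{Law}(\hat V_{t'})$.
\item Otherwise $r(z)=\varrho_\eps(z)$, and Lemma \ref{contr} applies.
\end{itemize}
Taking the supremum in \eqref{step} and using \eqref{pot} proves the second bound of the lemma.

\emph{The pointwise bound.} The bounded function $U'=(U-C_1\eps^\beta I)_+$ satisfies
\begin{equation}\label{step2}
U'(z)\le\int U'(t',\cdot)\,\dd\mu_z+C_1\eps^\beta\int I(t',\cdot)\,\dd\mu_z .
\end{equation}
Fix $z_*$, and put $r_*=r(z_*)$ and $R=r_*+|z-z_*|$. We have $r(z)\le R$, and $r\le3\cdot2^iR$ on $\{t'\}\times B(v,2^iR)$ for $i\ge0$. By Fubini's theorem,
\[
\int_{B(v,2^iR)}I(t',w)\,\dd w\lesssim(2^iR)^{d+2}Mg(z_*).
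\]
Sum over $i$ against the Gaussian bound on $\mu_z$, and use $r(z)\ge r_*(r_*/R)^k$. With $A=d+2+kd$ we get
\begin{equation}\label{Iav}
\int I(t',\cdot)\,\dd\mu_z\lesssim r(z)^{-d}R^{d+2}Mg(z_*)\le r_*^2(R/r_*)^AMg(z_*).
\end{equation}

For $\lambda\in(0,1)$ let $\mathsf w(z)=(1+\lambda|z-z_*|/r_*)^A$. Then
\[
\frac{\mathsf w(z')}{\mathsf w(z)}\le\Big(1+\lambda'\frac{|z'-z|}{r(z)}\Big)^A,\qquad\text{where }\lambda'=\frac{\lambda r(z)}{r_*+\lambda|z-z_*|}.
\]
If $|z-z_*|\ge L\bar\varrho$, then $\lambda'\le1/L$. Otherwise $\lambda'\le\lambda(1+L)^k$ by Lemma \ref{scale}. Choosing $L$ large and then $\lambda$ small makes $\lambda'$ uniformly small. The bounds on $\mu_z$ then give $\int\mathsf w(t',\cdot)\,\dd\mu_z\le(1-c_1/2)\mathsf w(z)$.

Now \eqref{step2} and \eqref{Iav} imply $\sup(U'/\mathsf w)\lesssim\eps^\beta r_*^2Mg(z_*)$. Evaluate at $z_*$, and use $I(z_*)\lesssim r_*^2Mg(z_*)$ from \eqref{pot}.\qed

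\subsubsection{Proof of Lemma \ref{l1}}
Now $x$ is arbitrary, and $r=r(z)$. With the curve $\theta$ held fixed, put
\[
f(s,w)=\big(1-(s-t)/r^2\big)\,\tilde u(s,w,\theta_s).
\]
Then $f(t',\cdot)=0$ and $f(t,\cdot)=u_j(t,\cdot,x)$. By \eqref{transp}, \eqref{source} and the bound $|D_x\tilde u|\lesssim U/\eps$,
\[
\big|\partial_sf+\tfrac12\Tr(a(s,w,\theta_s)D_w^2f)\big|\lesssim\eps^\beta g+r^{-2}\Big(1+\frac{|w-v|}r\Big)^kU\lesssim\eps^\beta\Big(1+\frac{|w-v|}r\Big)^{3k}Mg
\]
at almost every $(s,w)$. The last step uses Lemmas \ref{l0} and \ref{scale}. Represent $f(t,\cdot)$ by Duhamel's formula with the kernel $\hat p$, and differentiate at $v$. The Gaussian in \eqref{gauss} absorbs the polynomial factor, so
\[
|D_vu_j(z,x)|\lesssim\eps^\beta\int_t^{t'}(s-t)^{-1/2}\big(\Gamma_{s-t}*Mg(s,\cdot)\big)(v)\,\dd s .
\]
Both bounds follow from \eqref{pot} with $i=1$.\qed

\section{Proof of Theorem \ref{th3}}\label{s:sharp}
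We write $e_1,e_2,\dots$ for coordinate vectors. If $\alpha=1$, let $G(v)=(v_1,\dots,v_m)$. If $\alpha<1$, let
\begin{equation}\label{weier}
G(v)=\sum_{n\ge0}2^{-n\alpha}\sin(2^nv_1)\,e_{1+(n\bmod m)} .
\end{equation}
Then $G$ is $\alpha$-H\"older, $G(0)=0$, and $\osc_{B(v,r)}e\cdot G\gtrsim r^\alpha$ for $r\le1$ and $|e|=1$.

To check the last point for \eqref{weier}, fix a large $K$. Choose $n$ with $K\le2^nr<2^mK$ and $|e\cdot e_{1+(n\bmod m)}|\ge m^{-1/2}$. Integrate $y\mapsto e\cdot(G(v+2^{-n}ye_1)-G(v))$ against a Schwartz function whose Fourier transform is supported in $(1/2,2)$ and does not vanish at $1$. The result has modulus at least $c2^{-n\alpha}$, while the region $|y|>2^nr$ contributes $O(2^{-n\alpha}/K)$. The lower bound follows.

\subsection{The case $\kappa=2$}
Here $\beta<k/(k+2)$, and we use a Peano example, as in \cite{CdR2}. Take $\mS=\{0\}\times\R^d$, $F_1=0$ and
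\[
F_2(t,v,x)=t^{(k-\alpha)/2}G(v)+\operatorname{sgn}(x_1)|x_1|^\beta e_1 .
\]
Then \textbf{(HD)} holds. Since $\beta/(1-\beta)<k/2$, almost surely $t^{(k-\alpha)/2}G(W_t)=o(t^{\beta/(1-\beta)})$ as $t\to0$. So for small $c$, the function $ct^{1/(1-\beta)}$ is a subsolution near $0$ of the scalar equation for the first coordinate of $X$, and its opposite is a supersolution. The maximal and minimal solutions from $0$ therefore differ. Both are adapted, being limits of solutions for monotone Lipschitz approximations of the drift.

\subsection{The case $\kappa<2$: construction}
We assume
\begin{equation}\label{sub}
(1-\beta)(2+k)>1+\kappa/2 .
\end{equation}
This is the hypothesis of (ii). Part (i) is the case $k=\alpha$ with $\kappa$ small. Following an idea of Hess-Childs and Rowan \cite{HR} for non-degenerate equations, we build a random drift which separates two solutions scale by scale.

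Let $\mathcal C\subset[0,1]$ be the central Cantor set whose $2^n$ intervals of generation $n$ have length $\lambda^n$, where $\lambda^{1-\kappa/2}=1/2$. Take $\mS=\mathcal C\times\R^d$, so that $\fd(t)=\operatorname{dist}(t,\mathcal C)^{1/2}$ on $[0,1]$ and (HD-c) holds. The function $\bar G(t,v)=\fd(t)^{k-\alpha}G(v)$ satisfies (HD-a). It satisfies (HD-b) because every interval of length $r^2\le1$ contains one of comparable length at distance at least $cr^2$ from $\mathcal C$.

Fix a large integer $L>2(k+2)$. For $n\ge2$, let $J_n$ be an interval of generation $Ln$ inside $[\lambda^{n-1}-\lambda^n,\lambda^{n-1}]$. It contains $M_n=2^{(L^2-L)n}$ intervals of generation $L^2n$. We call the middle thirds of their central gaps the \emph{cells} of stage $n$. Their common length is $r_n^2\asymp\lambda^{L^2n}$, and $\fd\asymp r_n$ on them. Let $J_n'$ be the middle third of the gap starting at $\lambda^{n-1}$. It lies between $J_n$ and $J_{n-1}$. Put
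\[
\eps_n=r_n^{2+k},\qquad\Sigma_n=\lambda^{-(k+2)n}\eps_n,\qquad A_n=\frac{\Sigma_n}{r_n^2\sqrt{M_n}}\asymp r_n^{\,k+(1-\kappa/2)(1-1/L)-2(k+2)/L^2}.
\]
By \eqref{sub} we can choose $L$ and $n_0\ge3$ so that $A_n\le\eps_n^\beta\le1$ for $n\ge n_0$. Only these stages are used.

For an interval $I$, let $\varphi_I$ be the tent function of height $1$ supported in $I$. Let $\varphi$ denote, on $\R^d$ and on $\R$, a nonnegative Lipschitz function with compact support whose integer translates sum to $1$. Take parameters which are independent of each other and of $W$: symmetric signs $\varsigma_{I,w,l}$, variables $\nu_n$ uniform on $\{0,\dots,M_n-1\}$, and variables $\zeta_n$ uniform on $[-1,1]$.

On each of the first $\nu_n$ cells $I$ of stage $n$ put
\[
F_1(t,v,x)=A_n\varphi_I(t)\sum_{w\in r_n\mathbb Z^d}\sum_{l\in\mathbb Z}\varsigma_{I,w,l}\,\varphi\Big(\frac{v-w}{r_n}\Big)\,\varphi\Big(\frac{x_1-\int_{\inf I}^t\bar G_1(s,w)\dd s}{\eps_n}-l\Big)\,e_1 ,
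\]
and put $F_1=0$ at all other times. Finally put
\[
F_2(t,v)=\bar G(t,v)+\sum_{n\ge n_0}\zeta_n\lambda^{kn}\varphi_{J_n'}(t)\,v_1e_1 .
\]
The drift is continuous, and $F_1$ is bounded and uniformly $\beta$-H\"older in $x$. On $J_n'$ we have $\lambda^{kn}\lesssim\lambda^{kn/2}\fd^{k-\alpha}$. So for large $n_0$, \textbf{(HD)} holds for every value of the parameters. If $k=\alpha$, then \textbf{(H)} holds as well, and so does \textbf{(HD)} with $\mS=\emptyset$.

\subsection{Separation of two solutions}
Remove the stages $n>N$. Then $F_1$ is Lipschitz in $x$, and Theorem \ref{th2}, with $\beta$ close to $1$, gives unique strong solutions. They are measurable functions of $W$ and of the parameters which have acted so far. Let $Z$ start from $0$ and $Z'$ from $(0,2K\eps_Ne_1)$, where $K$ is a large constant. Note that $V-V'$ is parallel to $e_1$. Put $D_t=(X_t-X_t')\cdot e_1$.

\begin{claim}\label{cl}
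Let $n_0\le n\le N$, with $n_0$ large. Condition on the past at time $\inf J_n$, and suppose that $|D|\ge2K\eps_n$ at that time. Then $|D|\ge2K\eps_{n-1}$ at time $\inf J_{n-1}$ with probability at least $1-Cn^{-2}$.
\end{claim}

The claim implies the theorem. For large $n_0$ it gives $\P(\sup|Z-Z'|\ge\eps_{n_0})\ge1/2$ for all $N$, where $\P$ also averages over the parameters.

Suppose that pathwise uniqueness from $0$ held for every value of the parameters, and fix one value. The truncated drifts are continuous, have uniformly linear growth, and converge locally uniformly as $N\to\infty$. So the laws of $(W,Z,Z')$ are tight, and every limit point is a pair of solutions from $0$ driven by the same Brownian motion. Hence $\sup|Z-Z'|\to0$ in probability. Integrating over the parameters gives a contradiction.

\begin{proof}[Proof of Claim \ref{cl}]
We drop the index $n$ from $J,M,r,\eps,\Sigma,A,\nu$. In Steps 1--3 we run the system with all $M$ cells active. It agrees with the true system during the first $\nu$ cells. Let $Y_i$ be the value of $(V-V')\cdot e_1$ after $i$ cells, and put $\Delta=\Sigma/n^2$. We first prove
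\begin{equation}\label{anti}
\P(|Y_\nu|\le\Delta)\lesssim n^{-2}.
\end{equation}

\emph{Step 1: the contributions of the cells are almost centred.} Let $f(t,v)$ be Borel with $|f|\le1$. For a cell $I$, the variable $\int_If(t,V_t)F_1(t,Z_t)\dd t$ is bounded by $Ar^2$. Given the past at $\inf I$, its mean is $O(A^2r^3)$.

Indeed, fix the signs of $I$ and remove $F_1$ on $I$ by Girsanov's theorem. The density differs from $1$ by $O(Ar)$ in $L^2$. After this removal the law of the trajectory does not depend on the signs, so the average over the signs vanishes.

Since $Mr^2\le1$ and $A\le1$, we have $MA^2r^3\le\Sigma$. Doob's inequality therefore gives
\begin{equation}\label{kick}
\E\sup_{t\in J}\Big|\int_{\inf J}^tf(s,V_s)F_1(s,Z_s)\,\dd s\Big|^2\lesssim\Sigma^2,
\end{equation}
and likewise for $Z'$. If $|Y_0|>2n\Sigma$, then \eqref{anti} follows from \eqref{kick} with $f=1$ and Chebyshev's inequality. We now suppose $|Y_0|\le2n\Sigma$, so that $\E\sup_J|V-V'|^2\lesssim n^2\Sigma^2$.

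\emph{Step 2: the positions stay apart.} Put $\Phi(t,v)=\int_t^{\sup J}\E\bar G(s,v+W_{s-t})\dd s$. As $G$ is H\"older, $|D_v\Phi|\lesssim|J|^{1/2}$ and $|D_v^2\Phi|\lesssim1$ on $J$. By It\^o's formula,
\[
\dd\big(X_t+\Phi(t,V_t)\big)=D_v\Phi(t,V_t)\big(\dd W_t+F_1(t,Z_t)\,\dd t\big).
\]
Subtract the same identity for $Z'$, and bound the two drift integrals by \eqref{kick}. We get
\[
\E\sup_{t\in J}|D_t-D_{\inf J}|^2\lesssim|J|\,n^2\Sigma^2=n^2\lambda^{(L-2k-4)n}\eps^2 .
\]
Let $E_i$ be the event that $|D|\ge K\eps$ at the start of cell $i+1$. It follows that $\P(E_i^c)\lesssim n^{-2}$ for each $i$.

\emph{Step 3: the velocities spread out.} Let $I$ be cell $i+1$ and $t_0=\inf I$. With probability at least $c$ we have $\sup_I|W-W_{t_0}|\le r$. On this event $Z$ meets only terms of $F_1$ whose indices satisfy
\[
|w-V_{t_0}|\le Cr,\qquad|l-X_{t_0}\cdot e_1/\eps|\le C,
\]
because $\int_I|\bar G(s,V_s)-\bar G(s,w)|\dd s\lesssim r^{2+k}=\eps$ for such $w$. The same holds for $Z'$.

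For $K>2C$, these two sets of indices are disjoint on $E_i$. They have bounded size and are known at time $t_0$. So with probability at least $c$, all signs are $+1$ in the first set and $-1$ in the second. In that case $Y_{i+1}-Y_i=Ar^2$. Hence on $E_i$, the conditional second moment of $Y_{i+1}-Y_i$ is at least $cA^2r^4$.

The function $\Psi(y)=(y^2+\Delta^2)^{1/2}$ is convex and $1$-Lipschitz, and $\Psi''\ge c/\Delta$ on $[-2\Delta,2\Delta]$. Also $|Y_{i+1}-Y_i|\le Ar^2\le\Delta$. By Taylor's formula and Step 1,
\[
\E\big[\Psi(Y_{i+1})-\Psi(Y_i)\big]\ge\frac{cA^2r^4}\Delta\,\P(|Y_i|\le\Delta;E_i)-CA^2r^3 .
\]
Sum over $i<M$. The left side is $O(\Sigma)$ by \eqref{kick}, and $MA^2r^4=\Sigma^2$. Thus
\[
\frac1M\sum_{i<M}\P(|Y_i|\le\Delta;E_i)\lesssim\frac\Delta\Sigma=n^{-2}.
\]
Together with Step 2 and the independence of $\nu$, this proves \eqref{anti}.

\emph{Step 4: transfer to the positions.} In the true system, $V-V'=Y_\nu e_1$ from the end of the active cells until $\inf J_{n-1}$. Up to that time $V$ and $V'$ do not depend on $\zeta_n$. Hence
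\[
D_{\inf J_{n-1}}=D^0+\tfrac12\zeta_n\lambda^{kn}|J_n'|\,Y_\nu ,
\]
where $(D^0,Y_\nu)$ is independent of $\zeta_n$. Given $|Y_\nu|>\Delta$, the probability that this has modulus less than $2K\eps_{n-1}$ is at most
\[
\frac{C\eps_{n-1}}{\lambda^{(k+1)n}\Delta}\lesssim n^2\lambda^n\lesssim n^{-2}.
\]
This proves the claim, and Theorem \ref{th3}.
\end{proof}

\end{document}
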